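# Euclidean mechanics and the N-body problem realize the Lie algebra of classical mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** McLachlan and Murua determined the structure of the universal Lie algebra $L$ generated by a kinetic and a potential energy. They conjectured that systems with Euclidean kinetic energy satisfy no identities beyond those of $L$. We prove this conjecture in two stronger forms. First, a class of kinetic energies, with arbitrary potentials, has no extra identities if and only if its ranks are unbounded. Second, a single Newtonian or Coulomb $N$-body problem, with any fixed masses, has no extra identity in which the potential occurs fewer than $N$ times. Both statements also hold in quantum mechanics. We also find a minimal generating set for the identities. It is infinite and is indexed by trivalent trees.

## 1. Introduction

### Definitions

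A *kinetic energy* on a manifold $Q$ is a function $T=\frac12M(q)(p,p)$ on $T^*Q$, where $M$ is a smooth symmetric bilinear form on cotangent vectors. We allow $M$ to be indefinite or degenerate, and put $\operatorname{rank}T=\max_q\operatorname{rank}M(q)$. A *potential* is a smooth function $V(q)$. We use the bracket
$$\{f,g\}=\partial_pf\cdot\partial_qg-\partial_qf\cdot\partial_pg .$$
The opposite sign convention differs by $p\mapsto-p$, which fixes $T$ and $V$.

Let $F$ be the free real Lie algebra on $A,B$. A Lie monomial with $a$ letters $A$ and $b$ letters $B$ has *order* $a+b$ and *degree* $a-b+1$. Let $\mathcal I$ be the ideal generated by the monomials of negative degree. The *Lie algebra of classical mechanics* is
$$L=F/\mathcal I=\bigoplus_{m\ge0}L_m ,$$
graded here by degree. It is denoted $L_{\mathfrak P}(A,B)$ in [MR, MM].

The substitution $A\mapsto T$, $B\mapsto V$ sends a monomial of degree $m$ to a homogeneous polynomial of degree $m$ in $p$, which is zero if $m<0$. So it defines a homomorphism
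$$\Phi_{T,V}:L\to C^\infty(T^*Q).$$
An *extra identity* of a class of systems is a nonzero element of $L$ killed by $\Phi_{T,V}$ for every system in the class.

Let $L^{(k)}$ be the span of the monomials with at most $k$ letters $B$ and any number of letters $A$. It contains every element of order at most $2k$.

### Previous results

McLachlan and Ryland [MR] introduced $L$. Their description was corrected by McLachlan and Murua, whose main theorem is the following. For $U,W\in L_0$, put $U*W=[W,[U,A]]$.

**Structure theorem** ([MM, Theorem 1]). *The algebra $(L_0,*)$ is the free commutative nonassociative algebra on $B$. If $\mathcal X$ is its monomial basis, then $\bigoplus_{m\ge1}L_m$ is the free Lie algebra on $A$ and the elements $[U,A]$, $U\in\mathcal X$.*

They deduced that the dimensions of $L$, graded by order, have exponential growth rate $1.8249\ldots$.

They also gave, for each $n$, a system with no extra identity up to order $n$ [MM, Theorem 2]. Its kinetic energy is indefinite and position dependent, and its number of degrees of freedom is exponential in $n$.

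For the Euclidean kinetic energies $\frac12p\cdot p$, they conjectured that there are no extra identities [MM, Conjectures 1 and 2]. They proved that there are none in $L_0$ or in $[L_0,A]$, using a theorem of Bergeron and Loday [BL]. I know of no later progress on this conjecture.

### New results

**Theorem A.** *Let $T$ be any kinetic energy of rank at least $k\ge1$. For every nonzero $Z\in L^{(k)}$ there is a potential $V$ with $\Phi_{T,V}(Z)\ne0$. If $Q=\mathbb R^d$, then $V$ can be taken to be a polynomial.*

In particular, **the McLachlan–Murua conjecture is true**, and Euclidean dimension $\lceil n/2\rceil$ suffices up to order $n$.

The next theorem shows that it is not even necessary to vary the potential. Consider $N\ge2$ particles in $\mathbb R^\nu$, with
$$T=\sum_{i=0}^{N-1}\frac{|p_i|^2}{2m_i},\qquad V=\sum_{i<j}\frac{\kappa_{ij}}{\sqrt{|q_i-q_j|^2+\varepsilon}}. \tag{1}$$
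The constants $m_i>0$, $\kappa_{ij}\ne0$ and $\varepsilon\ge0$ are arbitrary but fixed. If $\varepsilon=0$, we assume $\nu\ge2$ and remove collisions. This includes the planar and spatial gravitational and Coulomb problems.

**Theorem B.** *For every system (1) and every nonzero $Z\in L^{(N-1)}$, the function $\Phi_{T,V}(Z)$ is nonconstant. In particular, $\Phi_{T,V}$ is injective on $L^{(N-1)}$, and hence on the elements of order at most $2N-2$.*

Choose one system $(T_N,V_N)$ of the form (1) for each $N$. By Theorem B, the sequences $(T_N)$ and $(V_N)$ generate a Lie algebra isomorphic to $L$ under the componentwise bracket. Thus the structure theorem, the dimension formulas of [MM] and the constant $1.8249\ldots$ hold exactly for celestial mechanics.

Theorem A has a converse.

**Theorem C.** *For each $r\ge1$ there is a nonzero $Z_r\in L_0$, of order $O(r^2\log(2r))$, such that $\Phi_{T,V}(Z_r)=0$ for every $T$ of rank at most $r$ and every $V$, on a manifold of any dimension.*

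By Theorems A and C, a class of kinetic energies with arbitrary potentials has no extra identities **if and only if its ranks are unbounded**.

By Theorems A and B, $\mathcal I$ is exactly the ideal of identities of Euclidean mechanics, and also of the $N$-body problems. It was noted in [MR] that $[B,[B,[B,A]]]$ does not generate $\mathcal I$. We give a minimal generating set.

Identify $\mathcal X$ with the set of nonplanar rooted binary trees. Let $\langle U,W\rangle$ be the unrooted tree obtained by joining the roots of $U,W\in\mathcal X$ by an edge. These are the *trivalent trees*, whose vertices all have valence 1 or 3. Call such a tree *reversible* if it is isomorphic to some $\langle U,U\rangle$.

**Theorem D.** *For each isomorphism class of nonreversible trivalent trees, choose one expression $\langle U,W\rangle$ and write $U,W$ as Lie monomials in $F$. The resulting brackets $[U,W]$ form a minimal generating set of the ideal $\mathcal I$. The Lie algebra $L$ is not finitely presented.*

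With $C=B*B$, the first generators are $[B,C]$, $[C,B*C]$ and $[C,C*C]$, of orders 4, 8 and 10.

The proofs of Theorems A and B use neither the structure theorem nor [BL]. Those of Theorems C and D use the structure theorem. Section 8 gives the consequences for Schrödinger operators and splitting methods.

## 2. Multilinear elements and tree polynomials

Define $\mathbb L$ in the same way as $L$, but with generators $A,B_0,B_1,\ldots$, each $B_i$ having degree 0. For a finite set $I$ of indices, let $\mathbb L[I]$ be the span of the monomials containing each $B_i$, $i\in I$, exactly once, no other $B_j$, and any number of letters $A$. We call $I$ the *support* of these elements. Note that $\mathbb L[\varnothing]=\mathbb RA$. We write $\Phi_{T,(V_i)}$ for the evaluation $A\mapsto T$, $B_i\mapsto V_i$.

**Polarization.** Suppose $Z\in L$ is a combination of monomials with exactly $b\ge1$ letters $B$. Substitute $B\mapsto t_1B_1+\dots+t_bB_b$, and let $\widetilde Z\in\mathbb L[\{1,\dots,b\}]$ be the coefficient of $t_1\cdots t_b$. The substitution $B_i\mapsto B$ sends $\widetilde Z$ to $b!\,Z$. Hence
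$$Z\ne0\ \Longrightarrow\ \widetilde Z\ne0. \tag{2}$$

For a constant form $M$ and covectors $\xi_i$, $i\in I$, put
$$x_i=M(\xi_i,p),\qquad g_{ij}=g_{ji}=M(\xi_i,\xi_j)\quad(i\ne j). \tag{3}$$

**Lemma 1.** *If $\operatorname{rank}M\ge|I|$, the values of $\big((x_i),(g_{ij})_{i<j}\big)$, as $p$ and the $\xi_i$ vary, contain a nonempty open set.*

*Proof.* Choose the $\xi_i$ so that the linear forms $M(\xi_i,\cdot)$ are independent, and take $p=0$. At this point
$$\delta x_i=M(\xi_i,\delta p),\qquad \delta g_{ij}=M(\xi_i,\delta\xi_j)+M(\xi_j,\delta\xi_i).$$
All the numbers $M(\xi_i,\delta p)$ and $M(\xi_i,\delta\xi_j)$ can be prescribed independently. So (3) is a submersion at this point. ∎

Now regard $x_i$ and $g_{ij}=g_{ji}$ as indeterminates, and write $\partial_i=\partial/\partial x_i$. For a tree $\tau$ with vertex set $I$, put $g^\tau=\prod_{ij\in\tau}g_{ij}$, and let $\operatorname{val}_\tau(i)$ be the valence of $i$. The next lemma is a multilinear version of the usual expansion in elementary Hamiltonians; compare [CS] and [MM, §3].

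**Lemma 2.** *For each nonempty $I$ there is a linear map $Z\mapsto P_Z$ from $\mathbb L[I]$ to $\mathbb R[x_i,g_{ij}:i,j\in I]$ with the following properties.*

*(a) We have $P_{B_i}=1$. For $Y\in\mathbb L[K]$ and $Z\in\mathbb L[I]$, with $K,I$ disjoint and nonempty,*
$$P_{[A,Z]}=\Big(\sum_{j\in I}x_j\Big)P_Z,\qquad P_{[Y,Z]}=\sum_{i\in K,\,j\in I}g_{ij}\big((\partial_iP_Y)P_Z-P_Y\,\partial_jP_Z\big). \tag{4}$$

*(b) We have $P_Z=\sum c_{\tau,\alpha}\,g^\tau x^\alpha$, a finite sum over trees $\tau$ on $I$ and multi-indices $\alpha$. If $Z$ has degree $m$, then $P_Z$ is homogeneous of degree $m$ in $x$.*

*(c) If $M$ is constant and $V_i=f_i(\xi_i\cdot q)$, then, with the substitution (3),*
$$\Phi_{T,(V_i)}(Z)=\sum_{\tau,\alpha}c_{\tau,\alpha}\,g^\tau x^\alpha\prod_{i\in I}f_i^{(\alpha_i+\operatorname{val}_\tau(i))}(\xi_i\cdot q). \tag{5}$$

*Proof.* First define $P$ on formal bracket expressions by (a) and antisymmetry, assigning 0 to any expression containing $[A,A]$. Property (b) follows by induction, because joining two disjoint trees by an edge gives a tree.

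Let $E_{\tau,\alpha}$ be the function multiplying $c_{\tau,\alpha}$ in (5), and let $1_i$ be the $i$th unit multi-index. For trees $\sigma$ on $K$ and $\tau$ on $I$, the chain rule gives
$$\{T,E_{\tau,\alpha}\}=\sum_{j\in I}E_{\tau,\alpha+1_j},$$
$$\{E_{\sigma,\beta},E_{\tau,\alpha}\}=\sum_{i\in K,\,j\in I}\big(\beta_i\,E_{\sigma\cup\tau\cup ij,\ \alpha+\beta-1_i}-\alpha_j\,E_{\sigma\cup\tau\cup ij,\ \alpha+\beta-1_j}\big).$$
These are the rules (4), so (c) follows by induction.

Finally, take $M$ Euclidean of dimension $|I|$ and $f_i=\exp$. Then (5) reads
$$\Phi_{T,(V_i)}(Z)=P_Z(x,g)\,e^{\sum_i\xi_i\cdot q}.$$
By Lemma 1, a combination of bracket expressions that vanishes in $\mathbb L$ has polynomial zero. Thus $P$ is well defined on $\mathbb L[I]$. ∎

## 3. The tree polynomial determines the element

**Proposition 3.** *For every nonempty finite $I$, the map $Z\mapsto P_Z$ is injective on $\mathbb L[I]$.*

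We single out one potential and regard the rest of a bracket as a differential operator acting on it. The principal symbol of that operator involves fewer potentials, which allows an induction covering all degrees at once. Step 1 is the usual Poincaré–Birkhoff–Witt straightening. Filtering trees by the valence of a distinguished vertex is also a familiar device, used for example in [BL].

*Proof.* We use induction on $|I|$. After relabelling, write $I=\{0\}\sqcup J$. The argument includes the initial case $J=\varnothing$.

For each $K\subseteq J$, choose a basis $\mathcal H_K$ of $\mathbb L[K]$ whose elements are homogeneous in degree, with $\mathcal H_\varnothing=\{A\}$. Totally order the union of these bases so that the elements of degree 0 come last.

Call a sequence $\mathbf h=(h_1,\dots,h_\ell)$ of basis elements *admissible* if:

- $h_1\le\dots\le h_\ell$;
- every $h_s$ has positive degree;
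- the supports of the $h_s$ are pairwise disjoint and have union $J$.

Only $A$ can be repeated in such a sequence. Put
$$Z_{\mathbf h}=\operatorname{ad}_{h_1}\cdots\operatorname{ad}_{h_\ell}B_0 .$$

**Step 1. The elements $Z_{\mathbf h}$, with $\mathbf h$ admissible, span $\mathbb L[I]$.**

By antisymmetry, a monomial containing $B_0$ once can be written as $\pm\operatorname{ad}_{y_1}\cdots\operatorname{ad}_{y_\ell}B_0$, where the $y_s$ have disjoint supports with union $J$. Expand each $y_s$ in the chosen bases. The relation
$$\operatorname{ad}_h\operatorname{ad}_{h'}=\operatorname{ad}_{h'}\operatorname{ad}_h+\operatorname{ad}_{[h,h']}$$
sorts the factors, modulo shorter expressions of the same kind. By induction on $\ell$, the sorted expressions span. If a sorted expression has a factor of degree 0, then its last factor has degree 0 and annihilates $B_0$. This proves Step 1.

It remains to show that the polynomials $P_{Z_{\mathbf h}}$ are linearly independent.

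**Step 2. Leading terms.**

Give *weight* 1 to the variables $x_0$ and $g_{0i}$, and weight 0 to all others. Define polynomials of weight 1 by
$$DA=x_0,\qquad Dh=\sum_{i\in K}g_{0i}\,\partial_iP_h\quad\big(h\in\mathbb L[K],\ \varnothing\ne K\subseteq J\big).$$

Suppose that the support of $Z$ contains $0$ and is disjoint from that of $h$, and that all terms of $P_Z$ have weight at most $w$. Then (4) gives
$$P_{[h,Z]}=(Dh)\,P_Z+(\text{terms of weight at most }w).$$
For $h=A$ this is immediate. Otherwise, the terms $g_{ij}(\partial_iP_h)P_Z$ with $j=0$ sum to $(Dh)P_Z$. The terms with $j\ne0$ do not raise weight. Neither do the remaining terms $-g_{i0}P_h\,\partial_0P_Z$, because $\partial_0$ lowers weight by one.

Iterating, we obtain
$$P_{Z_{\mathbf h}}=Dh_1\cdots Dh_\ell+(\text{terms of weight less than }\ell). \tag{6}$$

**Step 3. The products $Dh_1\cdots Dh_\ell$, with $\mathbf h$ admissible, are linearly independent.**

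Fix a nonempty $K\subseteq J$. If $h\in\mathcal H_K$ has degree $m>0$, the substitution $g_{0i}\mapsto x_i$ sends $Dh$ to $mP_h$, by Euler's identity. The polynomials $P_h$ are independent by the induction hypothesis. Hence
$$\text{the polynomials }Dh,\ \text{for }h\in\mathcal H_K\text{ of positive degree, are independent.} \tag{7}$$

By Lemma 2(b), every monomial of such a $Dh$ has the form $g_{0i}\,g^\tau x^\alpha$, where $\tau$ is a tree on $K$, $i\in K$, and $\alpha$ is supported on $K$. Therefore any monomial of $Dh_1\cdots Dh_\ell$ determines two things:

- the number of factors equal to $A$, which is the exponent of $x_0$;
- the partition of $J$ into the nonempty supports, whose blocks are the connected components of the graph on $J$ formed by the factors $g_{ij}$ with $i,j\in J$.

So we may fix this number $a$ and this partition $J=K_1\sqcup\dots\sqcup K_s$. The corresponding products are
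$$x_0^a\,Dh^{(1)}\cdots Dh^{(s)},$$
one for each choice of elements $h^{(t)}\in\mathcal H_{K_t}$ of positive degree. Factors from different blocks involve disjoint sets of variables. By (7), these products are independent.

**Conclusion.** In a nontrivial linear combination of the $P_{Z_{\mathbf h}}$, let $\ell$ be the greatest length that occurs. By (6) and Step 3, the part of weight $\ell$ is nonzero. Thus $P$ sends a spanning family of $\mathbb L[I]$ to an independent family, and so is injective. ∎

## 4. Proof of Theorem A

Suppose $0\ne Z\in L^{(k)}$ and $\Phi_{T,V}(Z)=0$ for every $V$. By scaling $V$ and separating degrees in $p$, we may assume that $Z$ has a fixed order $n$ and a fixed number $b\le k$ of letters $B$. Since $T\ne0$, we have $b\ge1$. Polarizing gives
$$\Phi_{T,(V_i)}(\widetilde Z)=0\quad\text{for all potentials }V_1,\dots,V_b. \tag{8}$$

Take coordinates centred at a point where $\operatorname{rank}M\ge k$, and take $V_i=e^{\lambda\xi_i\cdot q}$ near that point. The left side of (8) is a sum of products of momenta, derivatives of $M$, and derivatives of the $V_i$. Each product contains exactly $n-1$ differentiations in $q$, one for each bracket.

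At $q=0$ this is a polynomial in $\lambda$. The coefficient of $\lambda^{n-1}$ comes from exactly those products in which $M$ is not differentiated. It is therefore the same as for the constant form $M(0)$. By (5), it equals $P_{\widetilde Z}(x,g)$, with (3) computed using $M(0)$.

Lemma 1 now gives $P_{\widetilde Z}=0$. This contradicts (2) and Proposition 3.

Finally, the value of $\Phi_{T,V}(Z)$ at a point depends on only finitely many derivatives of $V$ there. On $\mathbb R^d$ we may thus replace $V$ by a Taylor polynomial. ∎

**Remark.** The same proof applies to elements of $\mathbb L$ involving several potentials, with at most $k$ occurrences in total. One scales and polarizes each potential separately.

## 5. Proof of Theorem B

Suppose $0\ne Z\in L^{(N-1)}$ and $\Phi_{T,V}(Z)$ is constant. Decompose $Z$ by the number of letters $B$. Let $Y$ be the nonzero component for which this number, $k$, is greatest. Since $T$ is nonconstant, $1\le k\le N-1$. By (2) and Proposition 3,
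$$P_{\widetilde Y}=\sum c_{\sigma,\beta}\,g^\sigma x^\beta\ne0 .$$
Fix $(\tau,\alpha)$ with $c_{\tau,\alpha}\ne0$. We derive a contradiction by isolating this coefficient.

**Step 1. Isolating $k$ pair interactions.**

For a pair $e=\{i,j\}$ of particles, put $\rho_e=|q_i-q_j|^2+\varepsilon$ and $V_e=\kappa_e\rho_e^{-1/2}$. A reducible real quadratic polynomial vanishes on a hyperplane, whereas the real zero set of $\rho_e$ is empty or has codimension at least 2. So the $\rho_e$ are irreducible. They are also pairwise nonproportional.

Consequently, no nonempty product of distinct $\rho_e$ is a square in the field $\mathbb K=\mathbb R(q,p)$. By the standard description of multiquadratic field extensions, the functions
$$R_E=\prod_{e\in E}\sqrt{\rho_e},$$
where $E$ ranges over all sets of pairs, are linearly independent over $\mathbb K$.

Expand $\Phi_{T,V}(Z)$ using $V=\sum_eV_e$. Each term involves a multiset of at most $k$ pairs. Every derivative of $V_e$ lies in $\mathbb K\sqrt{\rho_e}$. So a term lies in $\mathbb KR_E$, where $E$ is the set of pairs that it uses an odd number of times.

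If $E=\{e_1,\dots,e_k\}$ has $k$ elements, the only possible multiset is $E$ itself, and only $Y$ contributes. Constants lie in $\mathbb KR_\varnothing$. Therefore
$$\Phi_{T,(V_{e_1},\dots,V_{e_k})}(\widetilde Y)=0\quad\text{for any distinct pairs }e_1,\dots,e_k. \tag{9}$$

**Step 2. Choosing the pairs.**

The tree $\tau$ has vertex set $\{1,\dots,k\}$. Root it at 1. Let $\pi(i)$ be the parent of $i\ne1$, and put $\pi(1)=0$. In (9), take
$$e_i=\{i,\pi(i)\}\qquad(1\le i\le k).$$
These pairs are the edges of a tree on the particles $0,1,\dots,k$.

**Step 3. Restricting to a line.**

Changing the signs of the last $\nu-1$ components of every $q_i$ and $p_i$ is a symplectic map. It preserves $T$ and each $V_e$, and hence all their brackets. On its fixed set, the transverse first derivatives of invariant functions vanish. So restriction to the fixed set commutes with these brackets, and (9) holds for particles on a line.

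On the line, put
$$s_i=q_i-q_{\pi(i)}=\xi_i\cdot q,\qquad f(s)=(s^2+\varepsilon)^{-1/2},$$
so that $V_{e_i}=\kappa_{e_i}f(s_i)$. We work where all $s_i>0$. Dividing (9) by $\prod\kappa_{e_i}$ and using (5), we get
$$\sum_{\sigma,\beta}c_{\sigma,\beta}\,g^\sigma x^\beta\prod_{i=1}^kf^{(\beta_i+\operatorname{val}_\sigma(i))}(s_i)=0. \tag{10}$$

Here the $g_{ij}$ are constants. The $\xi_i$ are independent and $M=\operatorname{diag}(1/m_i)$ is invertible, so $s_1,\dots,s_k,x_1,\dots,x_k$ are independent variables. The analytic functions $f,f',f'',\dots$ on $(0,\infty)$ are linearly independent, since $f^{(j)}(s)\sim(-1)^jj!\,s^{-j-1}$ as $s\to\infty$.

We may therefore take the coefficient of $x^\alpha\prod_if^{(\alpha_i+\operatorname{val}_\tau(i))}(s_i)$ in (10). This gives
$$\sum_{\sigma:\ \operatorname{val}_\sigma=\operatorname{val}_\tau}c_{\sigma,\alpha}\,g^\sigma=0. \tag{11}$$

**Step 4. Only $\tau$ contributes to (11).**

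If $e_i$ and $e_j$ are disjoint, then $g_{ij}=0$. If they share a particle $l$, then $g_{ij}=\pm1/m_l$. So $g_{ij}\ne0$ exactly when $i$ and $j$ are adjacent in $\tau$ or are siblings in $\tau$. In particular, $g^\tau\ne0$.

Let $\sigma$ be a tree with the same valences as $\tau$ and with $g^\sigma\ne0$. Root it at 1, with parent map $\pi'$. Let $\delta(i)$ be the depth of $i$ in $\tau$. For $i\ne1$, the vertex $\pi'(i)$ is the parent, a sibling or a child of $i$ in $\tau$. Hence
$$\delta(\pi'(i))\ge\delta(\pi(i)),\quad\text{with equality only if }\pi'(i)=\pi(i). \tag{12}$$

The two trees have the same root and valences, so each vertex has the same number of children in both. Thus
$$\sum_{i\ne1}\delta(\pi'(i))=\sum_{i\ne1}\delta(\pi(i)).$$
Equality must then hold throughout (12), so $\sigma=\tau$.

Now (11) reads $c_{\tau,\alpha}g^\tau=0$, a contradiction. ∎

## 6. Proof of Theorem C

We compare factorial with exponential growth, as in the codimension method for polynomial identities [R].

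On functions of $q$, the product $*$ becomes $f*g=M(df,dg)$. The rank of $M$ is locally constant on a dense open set. Near each point of that set, completing squares gives smooth complex vector fields $X_1,\dots,X_r$, some possibly zero, such that
$$f*g=\sum_{j=1}^r(X_jf)(X_jg).$$

Put $m=6r^2$, and consider multilinear commutative nonassociative monomials in $f_0,\dots,f_m$. There are $(2m-1)!!$ of them. The Leibniz rule expands each as an integer combination of formal products
$$(X_{w_0}f_0)\cdots(X_{w_m}f_m).$$
Here the $w_i$ are nonempty words in $\{1,\dots,r\}$ of total length $2m$, and $X_w$ is the corresponding composition of vector fields. The coefficients do not depend on the manifold, the vector fields or the functions.

The number of these formal products is
$$\binom{2m-1}{m}r^{2m}<(4r^2)^m<(2m/e)^m\le(2m-1)!!.$$
The last inequality follows by summing $\log(2i-1)\ge\frac12\int_{2i-2}^{2i}\log t\,dt$ over $1\le i\le m$.

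So some nonzero real multilinear polynomial $G(f_0,\dots,f_m)$ has formal expansion zero. For every $T$ of rank at most $r$ and all functions $f_i$, it vanishes on a dense open set, and hence everywhere.

It remains to pass to a single generator. If $U\in\mathcal X$ has at least two leaves, then $(U*B)*B$ and $U*(B*B)$ each determine $U$. No tree has both forms, since only the first has $B$ as one of its two top-level factors. Starting from $B*B$, we thus obtain at least $2^j$ elements of $\mathcal X$ with $2j+2$ leaves.

Take $j=\lceil\log_2(m+1)\rceil$. Choose distinct $U_0,\dots,U_m\in\mathcal X$ with $2j+2$ leaves, and put
$$Z_r=G(U_0,\dots,U_m).$$
In each resulting monomial, the $U_i$ are exactly the rooted subtrees with $2j+2$ leaves. So distinct monomials of $G$ give distinct elements of $\mathcal X$, and $Z_r\ne0$ by the structure theorem. Its order is
$$2(m+1)(2j+2)-1=O(r^2\log(2r)).\qquad∎$$

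**Remark.** The least order of an extra identity for $\frac12p\cdot p$ on $\mathbb R^d$, with arbitrary potentials, therefore lies between $2d+1$ and $O(d^2\log(2d))$. We do not determine its exact growth.

## 7. Proof of Theorem D

Since $F$ is positively graded by order, homogeneous elements minimally generate the ideal $\mathcal I$ if and only if their classes form a basis of $\mathcal I/[F,\mathcal I]$. Since $\mathcal I\subseteq[F,F]$, Hopf's formula (see [W, Chapter 7]) gives
$$H_2(L;\mathbb R)\cong\mathcal I/[F,\mathcal I].$$
Here $H_2$ is the middle homology of the Chevalley–Eilenberg complex $\Lambda^3L\to\Lambda^2L\to L$. The isomorphism sends a cycle $\sum U\wedge W$ to $\sum[U,W]$, computed with any lifts to $F$.

Grade everything by *excess*, the number of letters $A$ minus the number of letters $B$. A minimal submonomial of negative degree is a bracket of two monomials of degree 0. So $\mathcal I$ is generated in excess $-2$, and $H_2(L)$ is concentrated there.

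The space $L_m$ has excess $m-1$. In excess $-2$ the complex is therefore
$$L_1\otimes\Lambda^2L_0\longrightarrow\Lambda^2L_0\longrightarrow0.$$
Since $L_0$ is abelian, the first map is, up to sign, the adjoint action of the Lie algebra $L_1$ on $\Lambda^2L_0$.

By the structure theorem, $L_1$ is generated by the elements $[Y,A]$, $Y\in\mathcal X$. These act on $L_0$ by $U\mapsto-Y*U$. The image of the action of a Lie algebra is spanned by the images of its generators. So $H_2(L)$ is the vector space generated by symbols $(U,W)$, with $U,W\in\mathcal X$, subject only to
$$(U,W)=-(W,U),\qquad(Y*U,W)=(Y*W,U). \tag{13}$$

An ordered pair $(U,W)$ is the same thing as an isomorphism class of trivalent trees with one oriented edge, directed from the root of $U$ to the root of $W$. The first relation in (13) says that reversing the edge changes the sign. The second says that oriented edges with the same initial vertex give equal symbols. Thus $H_2(L)$ is a direct sum over isomorphism classes of trivalent trees.

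Fix such a tree, and colour its vertices black and white so that neighbours differ. By (13) and connectedness, all edges directed out of black vertices give one symbol. All edges directed out of white vertices give its negative.

If an automorphism exchanges the colours, the summand is zero. Otherwise, assigning $\pm1$ according to the colour of the initial vertex is well defined on isomorphism classes and respects (13). The summand is then one-dimensional, and is spanned by any of its symbols.

Every automorphism of a finite tree fixes a vertex or reverses an edge. So a colour-exchanging automorphism exists exactly when some automorphism reverses an edge, that is, when the tree is reversible. This proves the statement about generators.

A tree with an odd number of leaves is never reversible. Hence $H_2(L)$ is infinite-dimensional, and $L$ is not finitely presented. ∎

## 8. Two consequences

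### Schrödinger operators

Let $\widehat T$ be a scalar second-order differential operator with principal symbol $T$, using the convention $\partial/\partial q_j\mapsto p_j$. Let $\widehat\Phi$ denote evaluation by commutators at $\widehat T$ and the operator of multiplication by $V$.

**Corollary 4.** *Theorems A and C, and the injectivity statement of Theorem B, hold with $\widehat\Phi$ in place of $\Phi$. In particular, the kinetic and Coulomb operators of $N$ charged particles in $\mathbb R^3$, acting on smooth functions away from collisions, satisfy no extra identity in $L^{(N-1)}$.*

*Proof.* We use the symbol argument of [MM, §4]. By induction, a Lie monomial of degree $m$ evaluates to a differential operator of order at most $m$, which is zero if $m<0$. Its symbol of order $m$ is the corresponding Poisson bracket. So $\widehat\Phi$ is defined on $L$.

If $Z_m$ is the component of highest degree of $Z$, the symbol of order $m$ of $\widehat\Phi(Z)$ is $\Phi_{T,V}(Z_m)$. This transfers Theorems A and B. If $Z\in L_0$, then $\widehat\Phi(Z)$ is multiplication by $\Phi_{T,V}(Z)$, which transfers Theorem C. The physical factor $-\hbar^2$ only rescales $A$. ∎

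### Splitting methods

For a splitting method with step size $t$, the Baker–Campbell–Hausdorff formula gives
$$\prod_{i=1}^se^{a_itA}e^{b_itB}=\exp\Big(t(A+B)+\sum_{j\ge1}t^jE_j\Big),$$
where $E_j\in L$ has order $j$. The method has order at least $n$ on a given system exactly when the Hamiltonian vector fields of $\Phi_{T,V}(E_1),\dots,\Phi_{T,V}(E_n)$ vanish [HLW, Chapter III].

**Corollary 5.** *Suppose a splitting method has order at least $n$ on one system (1) with $N\ge\lceil n/2\rceil+1$. Then $E_1=\dots=E_n=0$ in $L$. Consequently, the method has order at least $n$ for every kinetic energy and potential on every manifold, and formal order at least $n$ for every Schrödinger operator.*

*Proof.* For $j\le n$, the element $E_j$ lies in $L^{(N-1)}$. The phase space of (1) is connected, so $\Phi_{T,V}(E_j)$ is constant. Theorem B gives $E_j=0$. ∎

For example, a kinetic–potential splitting method of order eight for the planar gravitational five-body problem with equal masses has order eight for all mechanical systems.
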